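\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ord}{ord}
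\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\title{The slope inequality over higher dimensional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The slope inequality of Xiao and Cornalba--Harris bounds the volume of a one-parameter family of curves from below by the degree of its Hodge bundle. Over a base of dimension $d$, it has been proposed to replace the degree by the top Chern character. We determine for which $d$ such an inequality exists, and with which constant. For $d=2$ we find the optimal constant in every genus, improving a theorem of T.~Zhang. For $d\geq 3$ we show that no positive constant works. We obtain the same complete picture for polarized fibrations of arbitrary relative dimension, which answers over surfaces a question of Codogni, Patakfalvi and Tasin. The proofs compare both sides of the inequality with slices of an Okounkov body. They need no flatness, and no condition on the singularities beyond normality.
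\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Unless stated otherwise, varieties are defined over an algebraically closed field $k$ of characteristic zero.}

\subsection{Main theorem}

Let $f:X\to B$ be a relatively minimal fibration in curves of genus $g\geq2$ over a smooth projective curve. The basic constraint on its invariants is the \emph{slope inequality} \cite{Xiao,CH}:
\begin{equation}\label{eq:xiao}
K_{X/B}^2\geq \frac{4(g-1)}{g}\deg f_*\omega_{X/B}.
\end{equation}
It is optimal for every $g$. It governs both the geography of fibered surfaces and the positivity of divisors on the moduli space of curves.

Much less is known when $d:=\dim B>1$. T.~Zhang \cite{Zhang} proposed the ratio of $K_{X/B}^{d+1}$ and $\ch_d(f_*\omega_{X/B})$ as the slope in this case. For $d=2$, and for relatively minimal families with $K_{X/B}$ nef, he proved
\begin{equation}\label{eq:zhang}
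K_{X/B}^3\geq \frac{12(g-1)}{g+1}\ch_2(f_*\omega_{X/B}).
\end{equation}
This leaves two problems:
\begin{itemize}
\item to find the optimal constant over surfaces, and
\item to decide whether the slope has a positive lower bound for $d\geq3$.
\end{itemize}
We solve both. Set
\[
s_g:=\frac{12(g-1)(4g^2-2g+1)}{g(4g^2-1)}.
\]
By a \emph{fibration} we mean a surjective morphism with connected fibers from a normal projective variety to a smooth projective variety.

\begin{theorem}\label{thm:main}
Consider fibrations $f:X\to B$ whose general fiber is a curve of genus $g\geq 2$, and for which $K_{X/B}$ is $\bQ$-Cartier and nef. Set $d:=\dim B$.
\begin{enumerate}
\item\label{itm:main:ineq} {\scshape Inequality:} If $d=2$, then $K_{X/B}^3\geq s_g\ch_2(f_*\omega_{X/B})$.
\item\label{itm:main:sharp} {\scshape Optimality:} For every $g\geq2$ and over every smooth projective surface, equality is attained by a flat fibration with $X$ smooth and $K_{X/B}$ ample.
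\item\label{itm:main:fail} {\scshape Failure:} For every $d\geq3$ and every odd $g\geq3$, there is such a fibration, flat and with $X$ smooth, for which $K_{X/B}^{d+1}=0<\ch_d(f_*\omega_{X/B})$.
\end{enumerate}
\end{theorem}

\begin{remark}
We make two comments on point \eqref{itm:main:ineq}.
\begin{enumerate}
\item The constant $s_g$ is larger than the one in \eqref{eq:zhang} for every $g$. For $g=2$ the two are $26/5$ and $4$. For large $g$ they are $12-18/g$ and $12-24/g$, up to $O(g^{-2})$.
\item For families of stable curves $\ch_2(f_*\omega_{X/B})=0$ \cite{Mumford}. So the inequality is a constraint on the fibers that are worse than nodal.
\end{enumerate}
\end{remark}

\subsection{Technical statements}

Next we allow fibers of any dimension $n$, and any polarization. Let $B$ be a curve and $L$ a $\bQ$-Cartier divisor on $X$. Codogni, Tasin and Viviani \cite[Thm F]{CTV} showed that
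\begin{equation}\label{eq:ctv}
L^{n+1}\geq\deg f_*\sO_X(L),
\end{equation}
provided that $L$ and $f_*\sO_X(L)$ are nef and that $L$ gives a generically finite map on the general fiber. Codogni, Patakfalvi and Tasin asked whether \eqref{eq:ctv} generalizes to bases of higher dimension \cite[\S2, Question ``Higher dimensional slope inequality'']{CPT}.

We call a torsion free sheaf $\sE$ on a smooth projective surface \emph{generically nef} if there is a smooth very ample curve $\Gamma$ along which $\sE$ is locally free, and such that $\sE|_\Gamma$ is nef.

\begin{theorem}\label{thm:polarized}
Let $f:X\to B$ be a fibration over a surface, with general fiber $F$ of dimension $n\geq1$, and let $L$ be a nef $\bQ$-Cartier $\bQ$-divisor on $X$. Let $\sE\subseteq f_*\sO_X(\lfloor L\rfloor)$ be a generically nef subsheaf of rank $m+n$, which induces a generically finite map on $F$.
\begin{enumerate}
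\item\label{itm:pol:general} {\scshape Arbitrary fibers:} We have
\[
L^{n+2}\geq\frac{12m^2}{(m+1)(2m+1)}\ch_2(\sE).
\]
\item\label{itm:pol:double} {\scshape Clifford type fibers:} If $n\geq2$ and a resolution of $F$ has non-negative Kodaira dimension, or if $n=1$ and $L\cdot F\leq2g(F)$, then the constant can be doubled.
\item\label{itm:pol:sharp} {\scshape Optimality:} Both constants are optimal for all $m,n\geq 1$, even if $\sE=f_*\sO_X(L)$ is required to be a nef vector bundle.
\end{enumerate}
\end{theorem}

\begin{remark}
The constant in point \eqref{itm:pol:general} is at least $2$. Hence over a surface the assumptions of \eqref{eq:ctv} give
\[
L^{n+2}\geq (c_1^2-2c_2)\big(f_*\sO_X(L)\big),
\]
which is the generalization asked for in \cite{CPT}. For $d\geq3$ the same assumptions allow $L^{n+d}=0<\ch_d(f_*\sO_X(L))$, see Example \ref{ex:polarized_failure}. Our negative results concern the Chern character. They do not exclude lower bounds by other invariants of the direct image.
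\end{remark}

\subsection{Byproduct statements}

Theorem \ref{thm:polarized} applies in particular to the relative canonical divisor.

\begin{corollary}\label{cor:canonical}
Let $f:X\to B$ be a fibration over a surface with $K_{X/B}$ $\bQ$-Cartier and nef. Assume that the general fiber $F$ has dimension $n\geq2$, canonical singularities, and a generically finite canonical map. Then, with $m:=p_g(F)-n$,
\[
K_{X/B}^{n+2}\geq\frac{24m^2}{(m+1)(2m+1)}\ch_2(f_*\omega_{X/B}).
\]
\end{corollary}

Over a base of dimension at least three, the inequality of Theorem \ref{thm:main} survives as a statement on cycles of codimension two.

\begin{corollary}\label{cor:codim2}
Let $f:X\to B$ be as in Theorem \ref{thm:main}, with $d\geq2$. Then for all nef divisors $H_1,\dots,H_{d-2}$ on $B$,
\[
\big(f_*(K_{X/B}^3)-s_g\ch_2(f_*\omega_{X/B})\big)\cdot H_1\cdots H_{d-2}\geq0.
\]
\end{corollary}

We do not claim that Corollary \ref{cor:canonical} is optimal, and the case of curves suggests that it is not.

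\begin{question}
What is the best constant in Corollary \ref{cor:canonical} for given $n$ and $p_g(F)$?
\end{question}

\subsection{Similar results in other contexts}

Over a curve, slope inequalities are usually proved with the Harder--Narasimhan filtration \cite{Xiao} or with GIT \cite{CH}. We refer to \cite{CTV} for the case of higher dimensional fibers and for its history.

The closest work to ours is \cite{Zhang}. The idea of reaching $\ch_2$ through sections of Frobenius pullbacks is taken from there. In \cite{Zhang} the sections are counted by a relative Noether type inequality, in the spirit of \cite{YZ}. Recently Sun \cite{Sun} obtained inequalities for curve fibrations over higher dimensional bases under Frobenius type positivity assumptions. He also observed that Hodge bundles need not have this kind of positivity \cite[Rem 6.18]{Sun}.

We count sections with Okounkov bodies \cite{LM} instead. Over a curve, this point of view on direct images goes back to Boucksom and Chen \cite{BC}. Lowering multiplicities by differential operators, as we do in Section \ref{sec:canonical}, is a technique of Ein, K\"uchle and Lazarsfeld \cite{EKL}. The outcome of that section is an analogue for Okounkov bodies of the effective positivity bounds of Esnault and Viehweg \cite{EV}.

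\subsection{Outline of the proof}

We explain point \eqref{itm:main:ineq} of Theorem \ref{thm:main}, pretending that $K:=K_{X/B}$ is ample. Choose a flag on $X$ whose curve is a general fiber $F$, and let $\Delta\subseteq\bR^2\times\bR$ be the Okounkov body of $K$. Let $\Sigma(t)\subseteq\bR^2$ be the set of points over which $\Delta$ contains a vertical segment of length $t$. Then
\[
K^3=6\int_0^{2g-2}\area\Sigma(t)\,dt .
\]

\subsubsection{Bounding the Chern character}
Reduce modulo $p$. The pullback of $f_*\omega_{X/B}$ by the $q$-th power Frobenius has at least about $q^2\ch_2(f_*\omega_{X/B})$ sections. We sort these by their leading terms along $F$. Suppose that the leading terms of order $a\in\bZ^2$ form a space of dimension $j+1$. Then Clifford's theorem forces $a/q\in\Sigma(2j)$. As the Okounkov bodies of the reductions approximate $\Delta$, we obtain
\[
\ch_2(f_*\omega_{X/B})\leq\sum_{j=0}^{g-1}\area\Sigma(2j).
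\]

\subsubsection{Comparing the sum with the integral}
By the Brunn--Minkowski inequality, $\sqrt{\area\Sigma(t)}$ is concave. The worst case for us is a linear function that vanishes at $t=2g-2$. This gives the constant of Theorem \ref{thm:polarized}.

\subsubsection{Using the canonical polarization}
For the relative canonical divisor that worst case cannot occur. Indeed, a section can be differentiated along the fibers, at the cost of one copy of $K$ for each derivative. This removes its zeros on $F$, and keeps its order of vanishing in the directions of $B$. The result is the inclusion $\frac{1}{2g-1}\Sigma(0)\subseteq\Sigma(2g-2)$, which raises the constant to $s_g$.

\subsection{Organization of the paper}

Section \ref{sec:notation} fixes the setup, and Section \ref{sec:ancillary} contains three lemmas. The three steps of the outline are carried out in Sections \ref{sec:growth}, \ref{sec:volume} and \ref{sec:canonical}. An elementary inequality on concave sequences is deferred to Appendix \ref{sec:appendix}. The results of the introduction are proved at the following places.

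\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
\textbf{Statement} & \textbf{Proof}\\ \hline
Theorem \ref{thm:main}.\eqref{itm:main:ineq}, Theorem \ref{thm:polarized}.\eqref{itm:pol:general} and \eqref{itm:pol:double} & Section \ref{sec:proofs}\\ \hline
Corollaries \ref{cor:canonical} and \ref{cor:codim2} & Section \ref{sec:proofs}\\ \hline
Theorem \ref{thm:main}.\eqref{itm:main:sharp} & Example \ref{ex:canonical_sharp}\\ \hline
Theorem \ref{thm:polarized}.\eqref{itm:pol:sharp} & Example \ref{ex:polarized_sharp}\\ \hline
Theorem \ref{thm:main}.\eqref{itm:main:fail} & Example \ref{ex:canonical_failure}\\ \hline
\end{tabular}
\end{center}

\section{Notation}\label{sec:notation}

\subsection{General notation}

For a fibration $f:X\to B$ we set $K_{X/B}:=K_X-f^*K_B$ and $\omega_{X/B}:=\sO_X(K_{X/B})$. Projective bundles parametrize rank one quotients. The \emph{degree} of a rational function on a smooth projective curve is the degree of its divisor of poles.

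\subsection{Convex sets}\label{sec:convex}

Let $\Delta\subseteq\bR^2\times\bR^{n-1}\times\bR$ be compact and convex. For $y\in\bR^{n-1}$ and $t\geq0$ set
\[
\Sigma_\Delta(y,t):=\{\alpha\in\bR^2\mid (\alpha,y,u),\,(\alpha,y,u+t)\in\Delta\text{ for some }u\in\bR\}.
\]
These sets are compact and convex, and they decrease with $t$. The set of all $(\alpha,y,t)$ with $t\geq0$ and $\alpha\in\Sigma_\Delta(y,t)$ is also convex, and by Fubini's theorem it has the same volume as $\Delta$. We denote the standard basis of $\bR^{n-1}$ by $\be_1,\dots,\be_{n-1}$.

\subsection{Okounkov bodies}

\begin{notation}\label{not:okounkov}
Let $X$ be a normal projective variety of dimension $n+2$ over an algebraically closed field $\kappa$ of any characteristic. Let $z_1,\dots,z_{n+2}$ be regular parameters at a smooth point $x\in X$, such that $z_1=\dots=z_{n+1}=0$ defines near $x$ a smooth projective curve $C$.

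Let $\nu:\kappa(X)^*\to\bZ^{n+2}$ be the valuation that sends an element of $\sO_{X,x}$ to the lexicographically smallest exponent in its power series. Its first $n+1$ coordinates form a valuation $\nu'$ with residue field $\kappa(C)$. If $\nu'(h)=0$, we write $\bar h\in\kappa(C)$ for the residue. The last coordinate of $\nu(h)$ is then $\ord_x\bar h$. We evaluate $\nu$ and $\nu'$ on $\bQ$-divisors through local equations at $x$.

For an ample $\bQ$-divisor $L$, let $\Delta(L)$ be the closure of $\{\nu(D)\mid 0\leq D\sim_\bQ L\}$. It is a compact convex set, and by \cite[Thm A]{LM}
\begin{equation}\label{eq:LM}
L^{n+2}=(n+2)!\vol\Delta(L).
\end{equation}
\end{notation}

\subsection{The setup}

\begin{notation}\label{not:setup}
Let $f:X\to B$, $\sE$, $m$ and $n$ be as in Theorem \ref{thm:polarized}, and write $L_0$ for the nef divisor of that theorem. We regard local sections of $\sE$ as rational functions $u$ on $X$ with $\Div u+L_0\geq0$. We make the following choices.
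\begin{enumerate}
\item $\Gamma\subseteq B$ is a curve as in the definition of generic nefness, and $A:=f^*\Gamma+A'$ for an effective ample Cartier divisor $A'$.
\item $b\in B$ is a general point, and $F:=X_b$. So $b\notin\Gamma$, $f$ is smooth along $F$, the sheaf $\sE$ is free at $b$, and restriction identifies $\sE\otimes k(b)$ with a subspace $V\subseteq k(F)$.
\item\label{itm:setup:free} $M$ is the smallest divisor on $F$ such that $\Div v+M\geq0$ for all non-zero $v\in V$. In particular $M\leq L_0|_F$. We assume that $V$ generates $\sO_F(M)$.
\item $v_1,\dots,v_{n-1}\in V$ are general, and $C\subseteq F$ is the intersection of the divisors $\Div v_i+M$. By Bertini's theorems $C$ is a smooth irreducible curve. If $n=1$, then $C=F$.
\item $x\in C$ is a point outside the supports of $L_0$, $A$ and $M$. The parameters at $x$ are, in this order, parameters $t_1,t_2$ of $B$ at $b$, lifts of $v_1,\dots,v_{n-1}$, and one more function. We use Notation \ref{not:okounkov} for these.
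\item $\gamma\in\{1,2\}$, where $\gamma=2$ is allowed only if $M\cdot C\leq2g(C)$.
\item $\varepsilon>0$ is rational, $L:=L_0+\varepsilon A$, $\Delta:=\Delta(L)$ and $\Sigma:=\Sigma_\Delta$. Note that $L$ is ample.
\end{enumerate}
\end{notation}

The assumption in point \eqref{itm:setup:free} is automatic for $n=1$. In general it holds after replacing $X$ by a smooth model on which $X\dashrightarrow\bP(\sE)$ is a morphism, and $L_0$ by its pullback. This also makes the general fiber smooth, and it changes neither $L_0^{n+2}$ nor $\sE$.

We will use two properties of these choices.
\begin{itemize}
\item[(P1)] \emph{The kernel of the restriction $V\to k(C)$ is spanned by $v_1,\dots,v_{n-1}$, so its image $V|_C$ has dimension $m+1$.} Indeed, a general hyperplane section of an irreducible non-degenerate variety of dimension at least two spans the hyperplane \cite[Prop 18.10]{Harris}.
\item[(P2)] \emph{A subspace of $V|_C$ of dimension $j+1$ contains two non-zero elements whose ratio has degree at least $\gamma j$.} Indeed, the ratio of two general elements has the degree of the moving part of the subspace. This degree is at least $j$. If it is at most $2g(C)$, then it is at least $2j$ by Clifford's theorem and Riemann--Roch. This argument is valid in any characteristic.
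\end{itemize}

\section{Ancillary statements}\label{sec:ancillary}

\subsection{Vertical segments}

The next lemma produces all the vertical segments that we need. We apply it in both zero and positive characteristic, and $\bar h$ is allowed to be inseparable.

\begin{lemma}\label{lem:segment}
In the situation of Notation \ref{not:okounkov}, let $L$ be ample with $x\notin\Supp L$. Let $D,D'\sim_\bQ L$ be effective with $\nu'(D)=\nu'(D')=\xi$, and write $l(D-D')=\Div h$ for an integer $l>0$. Then $\Delta(L)\cap(\{\xi\}\times\bR)$ is an interval of length at least $(\deg\bar h)/l$.
\end{lemma}

\begin{proof}
The interval contains $\nu(D)$, so we may assume that $N:=\deg\bar h>0$. Then $N=[\kappa(C):\kappa(\bar h)]$. Take a basis of this extension. After multiplying it by a common factor, it lies in $H^0(C,l_0L|_C)$ for a large and divisible $l_0$. By Serre vanishing it lifts to functions $\tau_1,\dots,\tau_N\in H^0(X,l_0L)$.

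Fix an integer $c>0$, and let $W$ be the span of the $\tau_ih^j$ for $1\leq i\leq N$ and $0\leq j\leq c$. The residues of these $N(c+1)$ functions are linearly independent over $\kappa$. Hence $\nu'$ vanishes on $W\setminus\{0\}$, and the last coordinate of $\nu$ takes $N(c+1)$ distinct integer values there.

We have $\Div h^j+clD'=jlD+(c-j)lD'\geq0$. So, for every non-zero $w\in W$,
\[
0\leq\frac{\Div w+l_0L+clD'}{l_0+cl}\sim_\bQ L .
\]
It follows that $\Delta(L)$ contains a vertical segment of length $\frac{N(c+1)-1}{l_0+cl}$ over the point $\frac{cl}{l_0+cl}\xi$. Let $c\to\infty$, and use that $\Delta(L)$ is compact.
\end{proof}

\subsection{Approximation of convex bodies}

For $\eta>0$ we denote by $\Delta^\eta$ the closed $\eta$-neighborhood of $\Delta$.

\begin{lemma}\label{lem:approx}
Let $\Delta$ be a compact convex set with non-empty interior, let $\Xi\subseteq\Delta$ be dense, and let $\eta>0$. There is a finite set $\Pi\subseteq\Xi$ such that every compact convex set that contains $\Pi$ and has volume $\vol\Delta$ is contained in $\Delta^\eta$.
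\end{lemma}

\begin{proof}
The points $z$ at distance exactly $\eta$ from $\Delta$ form a compact set. On it, the volume of the convex hull of $\Delta\cup\{z\}$ is continuous and greater than $\vol\Delta$. Volume is continuous in the Hausdorff metric. So, if the convex hull of $\Pi$ is close enough to $\Delta$, then the convex hull of $\Pi\cup\{z\}$ has volume greater than $\vol\Delta$ for all these $z$. A convex set that contains $\Pi$ and is not contained in $\Delta^\eta$ contains such a $z$.
\end{proof}

\subsection{Hodge bundles}

\begin{lemma}\label{lem:fujita}
Let $f:X\to B$ be a fibration whose general fiber has canonical singularities. Then $f_*\omega_{X/B}$ is nef on a general complete intersection curve $\Gamma$ of very ample divisors.
\end{lemma}

\begin{proof}
Let $Y\to X$ be a resolution, and let $f':Y\to B$ be the induced morphism. The inclusion $f'_*\omega_{Y/B}\subseteq f_*\omega_{X/B}$ is generically an equality, so it is enough to treat the smaller sheaf. As $\Gamma$ is general, $Y_\Gamma$ is smooth and $f'_*\omega_{Y/B}|_\Gamma$ is the direct image of $\omega_{Y_\Gamma/\Gamma}$. The latter is nef by Fujita's theorem \cite{Fujita}.
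\end{proof}

\section{Growth of sections of Frobenius pullbacks}\label{sec:growth}

For a compact convex set $\Delta'$ as in Section \ref{sec:convex}, put
\[
\fa(\Delta'):=\sum_{j=0}^m\area\Sigma_{\Delta'}(0,\gamma j)+\sum_{i=1}^{n-1}\area\Sigma_{\Delta'}(\be_i,0).
\]

\begin{proposition}\label{prop:ch2}
In the situation of Notation \ref{not:setup}, $\ch_2(\sE)\leq\fa(\Delta)$.
\end{proposition}

\begin{proof}
By compactness, $\Sigma(y,t)$ is the decreasing intersection of the sets $\Sigma_{\Delta^\eta}(y,t)$ as $\eta\to0$. Hence $\fa(\Delta^\eta)\to\fa(\Delta)$, and it is enough to show that $\ch_2(\sE)\leq\fa(\Delta^\eta)$ for a fixed $\eta>0$.

\smallskip
\noindent{\scshape Step 1: reduction to positive characteristic.}
Choose finitely many effective $D_i\sim_\bQ L$ such that the points $\nu(D_i)$ form a set $\Pi$ as in Lemma \ref{lem:approx}. Spread out these divisors and all the data of Notation \ref{not:setup} over a finitely generated $\bZ$-algebra $R\subseteq k$. The condition $\Div u+L_0\geq0$ on local generators of $\sE$ spreads out too, since it says that $u^\rho$ is a section of the line bundle $\sO_X(\rho L_0)$ for a suitable $\rho$. After shrinking $\Spec R$, the following hold over each of its geometric points.
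\begin{itemize}
\item $X$ is a normal variety, $B$, $\Gamma$, $F$ and $C$ are smooth and irreducible, and $f$ is smooth along $F$. The point $x$ avoids the same divisors, and the chosen functions are parameters at $x$.
\item $\sE$ is torsion free, and locally free at $b$ and along $\Gamma$. Its fiber at $b$ is identified with $V\subseteq H^0(F,M)$, and (P1) holds.
\item The numbers $L^{n+2}$, $M\cdot C$, $g(C)$, $c_1(\sE)\cdot\Gamma$ and $\ch_2(\sE)$ are unchanged. In particular, (P2) holds.
\item $L$ is ample, and so is the $\bQ$-twist of $\sE|_\Gamma$ by $\frac{\varepsilon}{2}\Gamma|_\Gamma$.
\item The vectors $\nu(D_i)$ are unchanged. For this we invert in $R$ the leading coefficients of the power series of their local equations.
\end{itemize}
Fix a geometric point of characteristic $p>0$, with residue field $\kappa$. The Okounkov body $\Delta_\kappa$ of $L$ over $\kappa$ contains $\Pi$, and it has the same volume as $\Delta$ by \eqref{eq:LM}. So $\Delta_\kappa\subseteq\Delta^\eta$. For the rest of the proof we work over $\kappa$, and we show that $\ch_2(\sE)\leq\fa(\Delta_\kappa)$.

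\smallskip
\noindent{\scshape Step 2: producing sections.}
Let $q$ be a power of $p$, let $\Phi$ be the $q$-th power absolute Frobenius of $B$, and set
\[
\sE_q:=\sO_B(\lfloor\varepsilon q\rfloor\Gamma)\otimes\Phi^*\sE.
\]
\emph{We claim that $H^2(B,\sE_q)=0$ for $q\gg0$.} Otherwise Serre duality gives a non-zero map $\sE_q\to\omega_B$. Dividing by its order of vanishing $j\geq0$ along $\Gamma$, we obtain a non-zero map $\sE_q|_\Gamma\to\omega_B(-j\Gamma)|_\Gamma$. So $\Phi^*\sE|_\Gamma$ has an invertible quotient of degree at most $K_B\cdot\Gamma-\lfloor\varepsilon q\rfloor\Gamma^2$. By the ampleness in Step 1, every such quotient has degree at least $-\frac{\varepsilon q}{2}\Gamma^2$. These bounds are incompatible for $q\gg0$, which proves the claim.

Frobenius pullback multiplies $\ch_i$ by $q^i$. Since $c_1(\sE)\cdot\Gamma\geq0$, Riemann--Roch gives for $q\gg0$
\begin{equation}\label{eq:lower}
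h^0(\sE_q)\geq\chi(\sE_q)=q^2\Big(\ch_2(\sE)+\varepsilon c_1(\sE)\cdot\Gamma+\frac{m+n}{2}\varepsilon^2\Gamma^2\Big)+O(q)\geq q^2\ch_2(\sE).
\end{equation}

\smallskip
\noindent{\scshape Step 3: leading terms.}
A section $\sigma\in H^0(\sE_q)$ is locally of the form $\sum h_i\otimes u_i$, with $h_i$ in $\sO_B(\lfloor\varepsilon q\rfloor\Gamma)$ and $u_i$ in $\sE$. The rational function $\tilde\sigma:=\sum h_iu_i^q$ on $X$ does not depend on this expression.

Near $b$, take the $u_i$ to be a fixed basis of $\sE$. For $\sigma\neq0$ let $a=a(\sigma)\in\bZ^2$ be the lexicographically smallest exponent that occurs in the power series of the $h_i$. Let $c_i$ be the coefficient of $t_1^{a_1}t_2^{a_2}$ in $h_i$, and set
\[
v(\sigma):=\sum_i c_i^{1/q}\,u_i|_F\in V\setminus\{0\}.
\]
Expand $\tilde\sigma$ as a power series in $t_1,t_2$. Its lowest term is $t_1^{a_1}t_2^{a_2}\,v(\sigma)^q$, so in particular $\tilde\sigma\neq0$. As $qL\geq qL_0+\lfloor\varepsilon q\rfloor f^*\Gamma$, the divisor
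\[
D_\sigma:=L+\tfrac1q\Div\tilde\sigma
\]
is effective. From the lowest term we read off that
\begin{equation}\label{eq:values}
\nu'(D_\sigma)=
\begin{cases}
(a/q,0)&\text{if }v(\sigma)|_C\neq0,\\
(a/q,\be_i)&\text{if }v(\sigma)\in\langle v_1,\dots,v_i\rangle\setminus\langle v_1,\dots,v_{i-1}\rangle.
\end{cases}
\end{equation}
By (P1) there are no other cases.

\smallskip
\noindent{\scshape Step 4: counting.}
For $a\in\bZ^2$, the set $V_a:=\{v(\sigma)\mid a(\sigma)=a\}\cup\{0\}$ is a subspace of $V$. Up to a Frobenius twist, these subspaces are the graded pieces of the filtration of $H^0(\sE_q)$ given by $a(\sigma)$. Hence $h^0(\sE_q)=\sum_a\dim V_a$.

The kernel of $V_a\to\kappa(C)$ has dimension equal to the number of those $i$ for which the second case of \eqref{eq:values} occurs in $V_a$. For each of them $a/q\in\Sigma_{\Delta_\kappa}(\be_i,0)$.

Suppose that the image has dimension $j+1\geq1$. By (P2) there are $\sigma,\sigma'$ with $a(\sigma)=a(\sigma')=a$, such that $v(\sigma)$ and $v(\sigma')$ are non-zero on $C$ and their ratio has degree at least $\gamma j$ there. The residue of $\tilde\sigma/\tilde\sigma'$ is the $q$-th power of this ratio. So Lemma \ref{lem:segment}, applied to $D_\sigma$ and $D_{\sigma'}$ with $l=q$, gives $a/q\in\Sigma_{\Delta_\kappa}(0,\gamma j)$. Then $a/q$ lies in all the $j+1$ sets $\Sigma_{\Delta_\kappa}(0,0),\dots,\Sigma_{\Delta_\kappa}(0,\gamma j)$.

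Summing over $a$, we obtain
\[
h^0(\sE_q)\leq\sum_{j=0}^m\#\Big(\Sigma_{\Delta_\kappa}(0,\gamma j)\cap\tfrac1q\bZ^2\Big)+\sum_{i=1}^{n-1}\#\Big(\Sigma_{\Delta_\kappa}(\be_i,0)\cap\tfrac1q\bZ^2\Big)=q^2\fa(\Delta_\kappa)+O(q).
\]
Compare with \eqref{eq:lower}, and let $q\to\infty$.
\end{proof}

\section{Bounding the volume}\label{sec:volume}

In the situation of Notation \ref{not:setup}, set
\[
\varphi_j:=\sqrt{\area\Sigma(0,\gamma j)}\quad(0\leq j\leq m),\qquad\psi_i:=\sqrt{\area\Sigma(\be_i,0)}\quad(1\leq i\leq n-1).
\]
So Proposition \ref{prop:ch2} says that $\ch_2(\sE)\leq\sum\varphi_j^2+\sum\psi_i^2$.

\begin{proposition}\label{prop:volume}
The sequence $\varphi_0,\dots,\varphi_m$ is concave and non-increasing, and
\[
L^{n+2}\geq2\gamma\left(\sum_{j=0}^{m-1}\big(\varphi_j^2+\varphi_j\varphi_{j+1}+\varphi_{j+1}^2\big)+m\sum_{i=1}^{n-1}\psi_i^2\right).
\]
\end{proposition}

\begin{proof}
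Let $\Omega\subseteq\bR^{n-1}\times\bR_{\geq0}$ be the convex set over which $\Sigma(y,t)$ is non-empty. \emph{We claim that $\Omega$ contains $(0,0)$, $(0,\gamma m)$ and all the $(\be_i,0)$.} As $L$ is ample, $H^0(X,lL)\to H^0(F,lL|_F)$ is surjective for $l$ large and divisible. So $v^l$ lifts to $X$ for every $v\in V$. A lift of $v_i^l$ shows that $0\in\Sigma(\be_i,0)$. Next take $v,v'\in V$ given by (P2) for the whole of $V|_C$. Lemma \ref{lem:segment}, applied to the divisors of lifts of $v^l$ and $v'^l$, shows that $0\in\Sigma(0,\gamma m)\subseteq\Sigma(0,0)$. This proves the claim.

By Section \ref{sec:convex} and the Brunn--Minkowski inequality, $\sqrt{\area\Sigma(y,t)}$ is concave on $\Omega$. This gives the first statement. Moreover, by \eqref{eq:LM},
\[
L^{n+2}=(n+2)!\int_\Omega\area\Sigma(y,t)\,dy\,dt .
\]
For $0\leq j<m$, let $T_j\subseteq\Omega$ be the simplex with vertices $(0,\gamma j)$, $(0,\gamma(j+1))$ and the $(\be_i,0)$. These simplices have disjoint interiors and volume $\gamma/n!$. If $w$ is an affine function on $T_j$ with values $w_0,\dots,w_n$ at the vertices, then
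\[
(n+2)!\int_{T_j}w^2=2\gamma\sum_{i\leq i'}w_iw_{i'} .
\]
By concavity, $\sqrt{\area\Sigma}$ dominates on $T_j$ the non-negative affine function with values $\varphi_j,\varphi_{j+1},\psi_1,\dots,\psi_{n-1}$. Drop the mixed terms that involve some $\psi_i$, and sum over $j$.
\end{proof}

For $0\leq\tau<1$ define
\begin{equation}\label{eq:c}
c(m,\tau):=\frac{m(1+\tau+\tau^2)}{\sum_{j=0}^m\big(1-(1-\tau)j/m\big)^2}.
\end{equation}

\begin{corollary}\label{cor:combined}
In the situation of Notation \ref{not:setup}, assume that $\varphi_m\geq\tau\varphi_0$, and that $n=1$ or $\tau=0$. Then $L^{n+2}\geq2\gamma\,c(m,\tau)\ch_2(\sE)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:concave}, the first sum in Proposition \ref{prop:volume} is at least $c(m,\tau)\sum\varphi_j^2$. If $n=1$, there are no $\psi_i$. If $\tau=0$, then $c(m,0)=\frac{6m^2}{(m+1)(2m+1)}\leq m$. In both cases $L^{n+2}\geq2\gamma\,c(m,\tau)\,\fa(\Delta)$, and we conclude by Proposition \ref{prop:ch2}.
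\end{proof}

\section{The canonical polarization}\label{sec:canonical}

\begin{notation}\label{not:canonical}
In the situation of Notation \ref{not:setup}, assume that $n=1$ and $L_0=K:=K_{X/B}$. Set $\lambda:=L\cdot F$. There is no variable $y$ now, so we write $\Sigma(t)$ for $\Sigma(y,t)$.

Let $X^\circ$ be the smooth locus of $X$, and let $\omega:=\omega_{X/B}|_{X^\circ}$. Wedging with the pullback of a local generator of $\omega_B$ defines a map $\Omega_{X^\circ}\to\omega$, and hence a derivation $\partial:\sO_{X^\circ}\to\omega$. It kills the functions that come from $B$. Where $f$ is smooth, it is the relative differential. A local trivialization of $\omega$ turns $\partial$ into a vector field. A map between two line bundles on $X^\circ$ is a \emph{fiberwise operator of order at most $j$} if in local trivializations it has the form $\sum_{i\leq j}h_i\partial^i$, with regular functions $h_i$. The coefficient $h_j$ is its \emph{symbol}.

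Let $\rho K$ be Cartier, where $\rho>0$. Fujita's vanishing theorem \cite[Thm 1.4.35]{Laz} states that a sufficiently ample twist of a coherent sheaf has no higher cohomology, even after any further twist by a nef line bundle. We apply it to $\sO_X(iK)$ for $0\leq i<\rho$. This gives a very ample Cartier divisor $H=l_1L$ such that
\begin{equation}\label{eq:fujita}
H^1(X,\sO_X(jK+H))=0\quad\text{for all }j\geq0 .
\end{equation}
\end{notation}

The point of the next lemma is that $H$ depends neither on $\sM$ nor on $a$.

\begin{lemma}\label{lem:operators}
In the situation of Notation \ref{not:canonical}, let $\sM$ be a line bundle on $X$ and let $a\geq0$ be an integer. Then every element of $H^0(X,H)$ is the symbol of a fiberwise operator $\sM\to\sM\otimes\omega^a(H)$ on $X^\circ$ of order at most $a$.
\end{lemma}

\begin{proof}
For $0\leq j\leq a$, let $\sP_j$ be the pushforward to $X$ of the sheaf of fiberwise operators $\sM\to\sM\otimes\omega^a(H)$ of order at most $j$. Set $\sP_{-1}:=0$. The powers of a non-zero vector field are linearly independent over the functions in characteristic zero. So the symbol is well defined, and as $X$ is normal it gives a left exact sequence
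\begin{equation}\label{eq:symbol}
0\to\sP_{j-1}\to\sP_j\to\sO_X((a-j)K+H)\to0 .
\end{equation}
\emph{We claim that it is also right exact.} Take an open set $U\subseteq X$ on which $\sM$ and $\sO_X(\rho K)$ are trivial. Over $U\cap X^\circ$ there are unique connections on $\sM$ and on $\omega$ for which the given generators of $\sM$ and of $\omega^\rho$ are flat. Composing with $\Omega_{X^\circ}\to\omega$, we obtain fiberwise operators $\nabla:\sM\otimes\omega^i\to\sM\otimes\omega^{i+1}$ of order one and with symbol $1$. A section $h$ of $\sO_X((a-j)K+H)$ over $U$ is then the symbol of $h\nabla^j$. This proves the claim.

By \eqref{eq:fujita}, \eqref{eq:symbol} and induction on $j$, we have $H^1(X,\sP_{a-1})=0$. Hence $H^0(X,\sP_a)\to H^0(X,H)$ is surjective.
\end{proof}

\begin{proposition}\label{prop:threshold}
In the situation of Notation \ref{not:canonical}, $\frac{1}{1+\lambda}\Sigma(0)\subseteq\Sigma(\lambda)$.
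\end{proposition}

\begin{proof}
Let $s\neq0$ be a section of a line bundle near $F$, with $\nu'(s)=(a_1,a_2)$. Divide $s$ by $t_1^{a_1}$, restrict to $t_1=0$, divide by $t_2^{a_2}$, and restrict to $F$. As $f$ is smooth along $F$, the result is a non-zero regular section $\bar s$ on the whole of $F$. We call it the \emph{trace} of $s$. The trace is multiplicative, so effective $\bQ$-divisors on $X$ have traces too.

The set $\Sigma(\lambda)$ is closed. So it is enough to show that it contains $\alpha/(1+\lambda)$ for $\alpha=\nu'(D)$, where $0\leq D\sim_\bQ L$. Take $l$ such that $lD$ is the divisor of a section $s$ of the line bundle $\sM:=\sO_X(lL)$.

Fix a point $z\in F$, and set $a:=\ord_z\bar s\leq l\lambda$. By Lemma \ref{lem:operators} there is an operator $P$ of order at most $a$ whose symbol does not vanish at $z$. The section $P(s)$ extends to an element of $H^0(X,lL+aK+H)$. As $P$ commutes with multiplication by $t_1$ and $t_2$, it induces an operator $P_F$ on $F$. The $a$-th derivative of $\bar s$ is non-zero at $z$, while the lower ones vanish there. Hence $P_F(\bar s)(z)\neq0$. It follows that $\nu'(P(s))=l\alpha$, and that the trace of $P(s)$ is $P_F(\bar s)$.

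Choose effective divisors $A_z\sim_\bQ A$ and $L_z\sim_\bQ L$ that do not pass through $z$. Since $K+\varepsilon A=L$, we have
\[
0\leq D_z:=\frac{\{P(s)=0\}+a\varepsilon A_z+(l\lambda-a)L_z}{l+l\lambda+l_1}\sim_\bQ L .
\]
The trace of $D_z$ avoids $z$, and
\[
\nu'(D_z)=\beta_l:=\frac{l\alpha}{l+l\lambda+l_1}
\]
does not depend on $z$.

Choose finitely many $D_z$ whose traces have no common point, and an integer $l'>0$ such that the $l'D_z$ are divisors of sections of the line bundle $\sO_X(l'L)$. Two general linear combinations of these sections have $\nu'=l'\beta_l$, and their traces have no common zero. So the ratio of the traces has degree $l'\lambda$. By Lemma \ref{lem:segment}, $\beta_l\in\Sigma(\lambda)$. Finally, $\beta_l\to\alpha/(1+\lambda)$ as $l\to\infty$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of points \eqref{itm:pol:general} and \eqref{itm:pol:double} of Theorem \ref{thm:polarized}]
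We pass to the situation of Notation \ref{not:setup}. For point \eqref{itm:pol:general} take $\gamma=1$. For point \eqref{itm:pol:double} we may take $\gamma=2$. Indeed, if $n=1$, then $M\cdot C\leq L_0\cdot F\leq2g(C)$. If $n\geq2$, then $K_F\cdot C=K_F\cdot M^{n-1}\geq0$, so by adjunction
\[
2g(C)-2=\big(K_F+(n-1)M\big)\cdot C\geq M\cdot C .
\]
Corollary \ref{cor:combined} with $\tau=0$ now gives
\[
(L_0+\varepsilon A)^{n+2}\geq\gamma\,\frac{12m^2}{(m+1)(2m+1)}\ch_2(\sE),
\]
and we let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of point \eqref{itm:main:ineq} of Theorem \ref{thm:main}]
We show that $K^3\geq s_g\ch_2(\sE)$ for every generically nef subsheaf $\sE\subseteq f_*\omega_{X/B}$ of rank $g$. By Lemma \ref{lem:fujita}, this includes $f_*\omega_{X/B}$ itself.

The general fiber is a smooth curve, so Notation \ref{not:canonical} applies with no modification of $X$. We have $m=g-1$, and we take $\gamma=2$. As $\lambda\geq2g-2=2m$, Proposition \ref{prop:threshold} gives $\frac{1}{1+\lambda}\Sigma(0)\subseteq\Sigma(2m)$. Hence $\varphi_m\geq\varphi_0/(1+\lambda)$, and by Corollary \ref{cor:combined}
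\[
(K+\varepsilon A)^3\geq4\,c\Big(g-1,\frac1{1+\lambda}\Big)\ch_2(\sE).
\]
As $\varepsilon\to0$, we have $\lambda\to2g-2$. It remains to evaluate \eqref{eq:c}. Multiplying its numerator and denominator by $(2g-1)^2$, we get
\[
4\,c\Big(g-1,\frac1{2g-1}\Big)=\frac{4(g-1)\big((2g-1)^2+(2g-1)+1\big)}{1^2+3^2+\dots+(2g-1)^2}=s_g .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:canonical}]
By Lemma \ref{lem:fujita}, $f_*\omega_{X/B}$ is generically nef. As $F$ is canonical and $p_g(F)>0$, its resolutions have non-negative Kodaira dimension. So point \eqref{itm:pol:double} of Theorem \ref{thm:polarized} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:codim2}]
By continuity and homogeneity we may assume that the $H_i$ are general very ample divisors. Let $S$ be their intersection. Then $X_S$ is a normal variety, and $K_{X_S/S}=K_{X/B}|_{X_S}$ is nef. The sheaf $(f_*\omega_{X/B})|_S$ is torsion free, so it is a subsheaf of rank $g$ of the direct image of $\omega_{X_S/S}$. It is generically nef by Lemma \ref{lem:fujita}. Apply to it the statement shown in the proof of point \eqref{itm:main:ineq} of Theorem \ref{thm:main}.
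\end{proof}

\section{Examples}\label{sec:examples}

The first two examples show that our constants cannot be improved. The others concern bases of dimension at least three. We omit pullbacks from the notation where no confusion can arise.

\begin{example}\label{ex:canonical_sharp}
This example proves point \eqref{itm:main:sharp} of Theorem \ref{thm:main}. It is a family of hyperelliptic curves with a marked Weierstrass point. Let $A$ be a very ample divisor on a smooth projective surface $B$, and let $p:P=\bP(\sO_B\oplus\sO_B(2A))\to B$, with tautological class $\xi$. Then $\xi$ is base point free, and
\[
K_{P/B}=-2\xi+2A,\qquad\xi^2=2A\cdot\xi .
\]
Let $Z\in|\xi-2A|$ be the section on which $\xi$ is trivial. A general $R\in|(2g+1)\xi|$ is smooth and disjoint from $Z$, and $Z+R\sim2((g+1)\xi-A)$. Let $X\to P$ be the associated double cover. Then $X$ is smooth, and $f:X\to B$ is flat with fibers of genus $g$.

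The divisor $K_{X/B}$ is the pullback of $(g-1)\xi+A$, so it is ample. As $p_*\omega_{P/B}=0$,
\[
f_*\omega_{X/B}\cong p_*\sO_P((g-1)\xi+A)\cong\bigoplus_{i=0}^{g-1}\sO_B((2i+1)A).
\]
Hence $\ch_2(f_*\omega_{X/B})=\frac{g(4g^2-1)}{6}A^2$. With $m=g-1$,
\[
K_{X/B}^3=2(m\xi+A)^3=2(4m^3+6m^2+3m)A^2=2(g-1)(4g^2-2g+1)A^2 .
\]
The ratio of the two numbers is $s_g$.
\end{example}

\begin{example}\label{ex:polarized_sharp}
This example proves point \eqref{itm:pol:sharp} of Theorem \ref{thm:polarized}. With $B$ and $A$ as above, let $P:=\bP(\sO_B\oplus\sO_B(A))$, with tautological class $\xi$. Let $X:=\bP\big(\sO_P(m\xi)\oplus\sO_P^{\oplus(n-1)}\big)$, with tautological class $L$. Then $L$ is base point free, and it maps each fiber of $f:X\to B$ birationally onto a cone over a rational normal curve of degree $m$. We have
\[
L^{n+2}=(m\xi)^3=m^3A^2,\qquad f_*\sO_X(L)\cong\sO_B^{\oplus(n-1)}\oplus\bigoplus_{i=0}^m\sO_B(iA).
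\]
So $\ch_2(f_*\sO_X(L))=\frac{m(m+1)(2m+1)}{12}A^2$, and equality holds in point \eqref{itm:pol:general}. Passing to the relative ample model of $L$ gives an example in which $L$ is also $f$-ample.

Now take the double cover of $X$ branched along a general member of $|2lL|$, for $l\gg0$. Pulling back $L$ doubles its volume and keeps its direct image. The new fibers satisfy the assumptions of point \eqref{itm:pol:double}, so equality holds there too.
\end{example}

\begin{example}\label{ex:canonical_failure}
This example proves point \eqref{itm:main:fail} of Theorem \ref{thm:main}. Fix $d\geq3$ and $g=2h-1$ with $h\geq2$. We use that a component of a fiber of a map to a curve can have positive top self-intersection, which is impossible on a surface.

\emph{The base.} Let $Z:=\bP^1\times\bP^{d-3}$, and let $Y$ be a $\bP^1$-bundle over $Z$ that contains $Z$ as a section with normal bundle $\sO(-1,1)$. So $Z^{d-1}=-(d-2)$ on $Y$. Blow up $Z\times\{0\}$ in $Y\times\bP^1$. The fiber over $0$ becomes $D_1+D_2$, where $D_1$ is exceptional and $D_2\cong Y$. We have
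\[
D_1^d=-D_1^{d-1}\cdot D_2=-Z^{d-1}=d-2>0 .
\]
By the Bloch--Gieseker construction \cite[Thm 4.1.10 and its proof]{Laz}, there is a smooth finite cover $B$ of this blow-up on which the pullbacks of the $D_i$ are smooth, transversal, and linearly equivalent to $2A_i$ for some divisors $A_i$. Then $A_1^d>0$, while $A_1+A_2$ is nef and its square is numerically trivial. Let $\pi:B'\to B$ be the fiber product of the two associated double covers. It is smooth, and Galois with group $G=\langle\iota_1,\iota_2\rangle\cong(\bZ/2)^2$.

\emph{The fiber.} Let $P_1$ and $P_2$ be binary forms of degrees $2h$ and $2$ whose product has no multiple root. Let $F\to\bP^1$ be the $G$-cover given by $y_i^2=P_i$, where $\iota_i$ changes the sign of $y_i$. The three intermediate double covers have genera $h-1$, $0$ and $h$. So $F$ has genus $g$. The element $\iota_1\iota_2$ acts freely on $F$.

\emph{The total space.} Let $G$ act diagonally on $F\times B'$. The fixed loci of $\iota_1$ and $\iota_2$ are disjoint, smooth, of codimension two and finite over $B$. So $(F\times B')/G$ has transversal $A_1$ singularities along their images, and it is smooth elsewhere. Blowing up these images gives a crepant resolution $X$. All fibers of $f:X\to B$ have dimension one, so $f$ is flat.

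The quotient map is \'etale in codimension one. Hence the relative canonical divisor of the quotient pulls back to $K_F+\pi^*(A_1+A_2)$. This class is nef, and its cube is numerically trivial. So $K_{X/B}$ is nef and $K_{X/B}^{d+1}=0$. On the other hand,
\[
f_*\omega_{X/B}\cong\big(H^0(F,\omega_F)\otimes\pi_*\omega_{B'/B}\big)^G\cong\sO_B(A_1)^{\oplus(h-1)}\oplus\sO_B(A_1+A_2)^{\oplus h}.
\]
Therefore $d!\ch_d(f_*\omega_{X/B})=(h-1)A_1^d>0$.
\end{example}

\begin{example}\label{ex:polarized_failure}
Here we show that for $d\geq3$ it does not help to assume that the direct image is nef. Let $B:=\bP^3\times\bP^{d-3}$ and $\sE:=T_{\bP^3}(-1)\boxtimes\sO(1)$. Let $X:=\bP(\sE)$, with tautological class $L$, so that $n=2$. Both $L$ and $\sE=f_*\sO_X(L)$ are globally generated. The divisor $L$ is pulled back from the product of the dual $\bP^3$ with $\bP^{d-3}$, so $L^{d+2}=0$. However, the Euler sequence gives $\ch_3(T_{\bP^3}(-1))=1/6$, and hence $\ch_d(\sE)=\frac{1}{6(d-3)!}>0$.
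\end{example}

\appendix

\section{An inequality for concave sequences}\label{sec:appendix}

For a real sequence $\varphi=(\varphi_0,\dots,\varphi_m)$ with $m\geq1$, set
\[
Q(\varphi):=\sum_{j=0}^{m-1}\big(\varphi_j^2+\varphi_j\varphi_{j+1}+\varphi_{j+1}^2\big),\qquad S(\varphi):=\sum_{j=0}^m\varphi_j^2 .
\]

\begin{lemma}\label{lem:concave}
Let $0\leq\tau<1$, and let $\varphi$ be a non-negative concave sequence with $\tau\varphi_0\leq\varphi_m\leq\varphi_0$. Then $Q(\varphi)\geq c(m,\tau)S(\varphi)$, where $c(m,\tau)$ is defined in \eqref{eq:c}.
\end{lemma}

\begin{proof}
{\scshape Step 1: reformulation.}
Set $\ell_j:=1-(1-\tau)j/m$ and $\ell'_j:=\ell_{m-j}$. The number $Q(\ell)$ is three times the integral over $[0,m]$ of the square of the corresponding affine function. So $Q(\ell)=m(1+\tau+\tau^2)$, and $c(m,\tau)=Q(\ell)/S(\ell)$. We have $Q=3S-\frac12N$, where
\[
N(\varphi):=3(\varphi_0^2+\varphi_m^2)+\sum_{j=0}^{m-1}(\varphi_j-\varphi_{j+1})^2 .
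\]
Put $\Lambda:=N(\ell)/S(\ell)$, and let $\langle\ ,\ \rangle$ be the symmetric bilinear form of $\Lambda S-N$. We have to show that $\langle\varphi,\varphi\rangle\geq0$. By convexity $S(\ell)\leq\frac{m+1}{2}(\ell_0^2+\ell_m^2)$, so
\begin{equation}\label{eq:Lambda}
\Lambda\geq\frac6{m+1}.
\end{equation}

{\scshape Step 2: decomposition.}
The assumption on $\varphi_0$ and $\varphi_m$ lets us write $\varphi=a\ell+a'\ell'+\theta$ with $a,a'\geq0$ and $\theta_0=\theta_m=0$. Then $\theta$ is concave and non-negative. It is enough to show that all pairings among $\ell$, $\ell'$ and $\theta$ are non-negative.
\begin{itemize}
\item $\langle\ell,\ell\rangle=\langle\ell',\ell'\rangle=0$ by the choice of $\Lambda$.
\item The sequence $\ell+\ell'$ is constant, so $2\langle\ell,\ell'\rangle=(1+\tau)^2(\Lambda(m+1)-6)\geq0$ by \eqref{eq:Lambda}.
\item The differences of $\ell$ are constant, and those of $\theta$ add up to zero. So $\langle\ell,\theta\rangle=\Lambda\sum\ell_j\theta_j\geq0$. The same holds for $\ell'$.
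\end{itemize}

{\scshape Step 3: the pairing of $\theta$ with itself.}
If $m=1$, then $\theta=0$, so assume that $m\geq2$. For $0<j<m$ set
\[
b_j:=2\theta_j-\theta_{j-1}-\theta_{j+1}\geq0,\qquad T_j(i):=\min\Big\{\frac ij,\frac{m-i}{m-j}\Big\}.
\]
Comparing second differences gives $\theta_i=\sum_jb_j\frac{j(m-j)}{m}T_j(i)$, and summation by parts gives $N(\theta)=\sum_jb_j\theta_j$. By concavity $\theta_i\geq\theta_jT_j(i)$. A direct computation shows that
\[
\frac{j(m-j)}{m}\sum_{i=0}^mT_j(i)^2=\frac{2j(m-j)+1}{6}\geq\frac{2m-1}{6}\geq\frac{m+1}{6}.
\]
Therefore
\[
S(\theta)=\sum_jb_j\frac{j(m-j)}{m}\sum_iT_j(i)\theta_i\geq\frac{m+1}{6}\sum_jb_j\theta_j=\frac{m+1}{6}N(\theta).
\]
Together with \eqref{eq:Lambda}, this gives $\langle\theta,\theta\rangle\geq0$.
\end{proof}

\end{document}
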